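\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\diff}{\mathrm d}
\newcommand{\dA}{\,\diff A}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}
\newcommand{\calZ}{\mathcal Z}

\begin{document}

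\title[Strong convergence of Coulomb gas ensembles]
{Strong convergence of planar Coulomb gas ensembles at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ electrons in the plane at a fixed inverse temperature $\beta>0$,
confined by the potential $mQ$, where $m=n+o(n)$. Hedenmalm and Makarov showed,
for $Q$ continuous near the droplet, that the joint law of $k$ electrons tends
weakly to the $k$th power of the equilibrium measure. We prove, for every
$\beta$ and every lower semi-continuous $Q$ satisfying their growth condition,
that convergence holds in total variation if and only if the equilibrium
measure is absolutely continuous. In general the distance tends to
$1-\alpha^k$, where $\alpha$ is the absolutely continuous mass. For $Q$ merely
Borel measurable, we find both the weak limit of the marginals and the limit in
measure of their densities. In the bulk of the droplet of a $C^2$ potential,
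the densities converge pointwise as soon as the mutual distances of the $k$
points are large compared with $n^{-1/2}$.
\end{abstract}

\maketitle

\section{Overview}

\subsection{Outline of the paper}
Hedenmalm and Makarov \cite[Theorem 2.9]{HM} extended Johansson's theorem
\cite{J} to the plane: the marginal measures of the Coulomb gas converge weakly
to powers of the equilibrium measure. Weak convergence does not detect
oscillations at the scale $n^{-1/2}$. In particular, it would allow the gas to
freeze into a lattice with a fixed position. We show that this happens at no
positive temperature, and we determine the limit of the marginal
\emph{densities} with no regularity assumption on the potential. The results
are stated in Section \ref{sec-results}.

Sections \ref{sec-micro} and \ref{sec-MW} concern the microscopic scale. In
Section \ref{sec-micro}, we use Lagrange interpolation to show that the
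existence of peak polynomials forces the electric potential of the gas to have
logarithmic increments. In Section \ref{sec-MW}, we deduce by an argument of
Mermin--Wagner type that the limiting intensity is constant.

In Section \ref{sec-peak}, we use an obstacle problem to construct peak
polynomials at almost every relevant point. The proofs are completed in Section
\ref{sec-proofs}.

\subsection{Comments on earlier work}
For $\beta=2$ and smooth potentials, strong convergence follows from Bergman
kernel asymptotics \cite{B1}, \cite{AHM}. For general $\beta$ and smooth
potentials, there are local laws \cite{BBNY}, \cite{AS} and upper bounds for
the densities \cite{T1}, \cite{T2}. Ameur and Troedsson \cite{AT} prove
equicontinuity of the rescaled one-point densities for Hele-Shaw potentials,
and leave open the uniqueness of the limit, even in the bulk. Theorem
\ref{thm-bulk} settles the bulk case.

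The closest predecessor is due to Lebl\'e \cite{L1}, \cite{L2}. For the gas in
a disk with uniform background, he proves at every $\beta$ that the microscopic
limit points in the bulk are translation invariant. Boursier and Lebl\'e
\cite{BL} have recently studied the microscopic limit itself, in a fluid phase.
Lebl\'e's argument rests on local laws which require a regular equilibrium
measure. Here they are replaced by Lemma \ref{lem-interp}, which holds for
arbitrary weights.

Several ideas are borrowed. The identity \eqref{eq-exchange} is due to Ameur
\cite{A1}, \cite{A2}, and Ameur and Romero \cite{AR} combined it with
interpolation at low temperature. The strategy of Section \ref{sec-MW} goes
back to Mermin \cite{M} and to Fr\"ohlich and Pfister \cite{FP}.
Area-preserving localized translations were applied to the Coulomb gas in
\cite{L2}, and variations of the energy under transport are studied in
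\cite{LS}. Envelopes modulo null sets appear in \cite{GLZ}; see \cite{B2} for
related results on weak convergence with irregular data.

\section{The strong quasi-classical limit}
\label{sec-results}

\subsection{The plasma and its marginal densities}
We write $\diff A=\pi^{-1}\diff x\diff y$, $\Delta=\partial\bar\partial$, and
$\ell(z)=\log|z|^2$, so that the Riesz measure $\Delta v\dA$ of $v=\ell*\mu$ is
$\mu$. The mean of $v$ over the disk $\D(z,r)$ is denoted by $v^{[r]}(z)$. We
put $\D=\D(0,1)$ and
\[
v^\circ=v^{[1]},\qquad \br z=1+|z|,\qquad b=\beta/2,\qquad
\theta=\min\{1,\beta\},
\]
where $\beta>0$ is fixed.

For a Borel weight $W\ge0$, the \emph{$(N,W)$-ensemble} is the random point
$(z_1,\dots,z_N)$ whose density with respect to $\diff A^{\otimes N}$ is
proportional to
\[
\prod_{i<j}|z_i-z_j|^\beta\prod_jW(z_j).
\]
Marginal densities are defined at every point, by integrating out the other
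variables. The \emph{intensity} $\rho$ is $N$ times the density of $z_1$.

Throughout, $Q:\C\to\R\cup\{+\infty\}$ is a Borel function which is finite on a
set of positive area and has the extra growth of \cite{HM}:
\begin{equation}\label{eq-growth}
Q(z)\ge(1+\delta_0)\log(1+|z|^2)-C_0,\qquad\text{for some }\delta_0>0,\ C_0\in\R.
\end{equation}
We let $n\to\infty$ with $m=n+o(n)$. The law of $(z_1,\dots,z_k)$ in the
$(n,\e^{-bmQ})$-ensemble is $\Pi_n^{(k)}$, and its density is $\pi_n^{(k)}$.
For probability measures, $\dtv(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$.

\subsection{The obstacle problem modulo null sets}
Let $\Sub_t$ consist of the subharmonic functions $v\not\equiv-\infty$ on $\C$
with $v\le t\ell+O(1)$ at infinity. Recall that such functions satisfy
$v\le\sup_\D v+t\log^+|z|^2$, and that those with $\sup_\D v=0$ form a compact
subset of $L^1_\loc$.

The gas does not change if $Q$ is altered on a null set. We therefore use the
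following version of the obstacle problem.

\begin{lem}\label{lem-envelope}
The class of $v\in\Sub_1$ with $v\le Q$ a.e.\ has a largest element
$\widehat Q$. It is bounded below, and $\widehat Q=c+\ell*\sigma$ for a
constant $c$ and a compactly supported probability measure $\sigma$.
\end{lem}

\begin{proof}
The class contains $\log(1+|z|^2)-C_0$. Since $Q$ is bounded on a bounded set
of positive area, compactness gives $v\le\log^+|z|^2+C$ uniformly over the
class. By Choquet's lemma, the regularized supremum $\widehat Q$ belongs to the
class, and $\widehat Q=\log(1+|z|^2)+O(1)$. For large $|a|$, the Poisson
modification of $\widehat Q$ in $\D(a,1)$ stays in the class, by
\eqref{eq-growth}. So $\widehat Q$ is harmonic near infinity, and the Riesz
representation applies.
\end{proof}

Let $s$ be the density of the absolutely continuous part of $\sigma$, and put
\[
s_*=s\,1_{\{Q=\widehat Q\}}.
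\]

\subsection{The marginal density theorems}
In the following statements, $\beta>0$ and $k\ge1$ are arbitrary.

\begin{thm}\label{thm-main}
For every Borel potential $Q$ as above:

\noindent{\rm(i)} $\Pi_n^{(k)}\to\sigma^{\otimes k}$ weakly;

\noindent{\rm(ii)} $\pi_n^{(k)}\to s_*^{\otimes k}$ in Lebesgue measure on
$\C^k$;

\noindent{\rm(iii)}
$\dtv(\Pi_n^{(k)},\sigma^{\otimes k})\to1-\big(\int s_*\dA\big)^k$.
\end{thm}

If $Q$ is lower semi-continuous, we also have Frostman's equilibrium measure
$\hat\sigma_Q$, the probability measure which minimizes
$\int(2Q-\ell*\mu)\,\diff\mu$. Its support $S$ is the droplet.

\begin{thm}\label{thm-lsc}
Suppose $Q$ is lower semi-continuous, and let $\alpha$ be the mass of the
absolutely continuous part of $\hat\sigma_Q$. Then
\[
\dtv(\Pi_n^{(k)},\hat\sigma_Q^{\otimes k})\to1-\alpha^k.
\]
Thus $\Pi_n^{(k)}\to\hat\sigma_Q^{\otimes k}$ in total variation if and only if
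$\hat\sigma_Q$ is absolutely continuous.
\end{thm}

For $Q\in W^{2,p}_\loc$ with $p>1$, it is shown in \cite[Section 4]{HM} that
$\diff\hat\sigma_Q=1_S\Delta Q\dA$. For these potentials we obtain
\[
\pi_n^{(k)}\to(1_S\Delta Q)^{\otimes k}\quad\text{in }L^1(\C^k).
\]

\begin{thm}\label{thm-bulk}
Let $\Omega$ be an open set on which $Q=\widehat Q$ and $\sigma$ has a
continuous positive density $s$. Suppose the points $z_1,\dots,z_k$, which may
depend on $n$, stay in a compact subset of $\Omega$, and that
$\sqrt n\,|z_i-z_j|\to\infty$ for $i\ne j$. Then
\[
\pi_n^{(k)}(z_1,\dots,z_k)-s(z_1)\cdots s(z_k)\to0.
\]
\end{thm}

\begin{rem}
(a) If $Q$ is lower semi-continuous, and bounded and continuous near $S$, then
$\widehat Q$ solves the usual obstacle problem and $\sigma=\hat\sigma_Q$. If
$Q$ is in addition $C^2$ near $S$, Theorem \ref{thm-bulk} applies with
$s=\Delta Q$ on the part of the interior of $S$ where $\Delta Q>0$.

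\noindent(b) Let $Q=|z|^2$ for $|z|\le r$ and $Q=+\infty$ elsewhere, where
$0<r<1$. The limit in Theorem \ref{thm-lsc} is then $1-r^{2k}$.

\noindent(c) The factor $1_{\{Q=\widehat Q\}}$ is needed. Take
$Q(z)=|z|^2+1_E(\im z)$, where $E\subset[-1,1]$ is compact, nowhere dense, and
of positive length. A subharmonic function lies in $W^{1,1}_\loc$, so it has a
representative which is continuous on almost every vertical line. Hence
$v\le Q$ a.e.\ implies $v\le|z|^2$ a.e., and $\diff\sigma=1_\D\dA$. But $s_*$
vanishes where $\im z\in E$.

\noindent(d) The proofs use compactness and give no rate of convergence. We do
not claim that the microscopic point process has a unique limit.
\end{rem}

\section{Lagrange interpolation and microscopic limits}
\label{sec-micro}

\subsection{An interpolation inequality}
Consider an $(N,W)$-ensemble with intensity $\rho$, and put
\[
P(z)=\prod_j(z-z_j),\qquad L_j(w)=\prod_{i:i\ne j}\frac{w-z_i}{z_j-z_i}.
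\]
Multiplication by $|L_j(w)|^\beta$ replaces $z_j$ by $w$ in the Vandermonde
factor. So for Borel $\varphi\ge0$,
\begin{equation}\label{eq-exchange}
\E\sum_j\varphi(z_j)|L_j(w)|^\beta W(w)=\rho(w)\int\varphi W\dA.
\end{equation}

\begin{lem}\label{lem-interp}
Let $f$ be a polynomial of degree less than $N$, and let $g>0$ be a Borel
function. Then, for $z,w\in\C$,
\[
\E\Big|\frac{f(z)P(w)}{P(z)}\Big|^\theta W(w)^{\theta/\beta}\le
\int\Big|\frac{w-\xi}{z-\xi}\Big|^\theta
\big\{g\rho+\rho(w)\,g^{1-\beta/\theta}|f|^\beta W\big\}(\xi)\dA(\xi).
\]
\end{lem}

\begin{proof}
Lagrange's formula $f=\sum_jf(z_j)L_j$ gives
\[
\frac{f(z)P(w)}{P(z)}=\sum_jf(z_j)L_j(w)\frac{w-z_j}{z-z_j}.
\]
Put $x_j=|f(z_j)L_j(w)|W(w)^{1/\beta}$. Since $\theta\le\beta$, we have
$x_j^\theta\le g(z_j)+g(z_j)^{1-\beta/\theta}x_j^\beta$. Since $\theta\le1$,
the power $x^\theta$ is subadditive. Now take expectations and apply
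\eqref{eq-exchange}.
\end{proof}

We shall integrate this inequality in $z$ and $w$. On the right hand side we
use
\[
\Big|\frac{w-\xi}{z-\xi}\Big|^\theta\le1+\frac{|z-w|^\theta}{|z-\xi|^{\theta}}.
\]
On the left hand side we use that, for entire $f$ and $P\not\equiv0$, Jensen's
inequality and the subharmonicity of $\log|f|$ give
\begin{equation}\label{eq-jensen}
\int_{\D(\zeta,r)}|f/P|^\theta\dA\ge
r^2|f(\zeta)|^\theta\exp\big\{-\theta(\log|P|)^{[r]}(\zeta)\big\}.
\end{equation}

\subsection{Flat sequences}
The next definition describes the rescaled gas near a typical point.

\begin{defn}
A sequence of $(N_n,W_n)$-ensembles with intensities $\rho_n$ is \emph{flat} if
there are a constant $M$ and holomorphic polynomials $p_n$ of degree at most
$2$ such that:

\noindent(A) $\int_{\D(0,R)}\rho_n\dA\le MR^2$ for all $R\ge1$;

\noindent(B) $V_n:=W_n|\e^{p_n}|^\beta\to\e^{-b|z|^2}$ in $L^1_\loc$;

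\noindent(C) for each $\zeta\in\C$ there are points $\zeta_n\to\zeta$ and, for
large $n$, polynomials $f_n$ of degree less than $N_n$, with
\[
|f_n(\zeta_n)\e^{-p_n(\zeta_n)}|^2\ge\e^{|\zeta_n|^2},\qquad
\int|f_n|^\beta W_n\br{z-\zeta_n}^{5\beta}\dA\le M.
\]
\end{defn}

\begin{thm}\label{thm-local}
For a flat sequence, $\rho_n\to1$ in $L^1_\loc$. If the convergence in
{\rm(B)} is locally uniform, then $\rho_n\to1$ locally uniformly.
\end{thm}

The proof ends in Subsection \ref{sub-localproof}. Until then, $C$ denotes
constants which depend only on $\beta$ and $M$; further dependence is shown by
subscripts.

We need the Weierstrass kernel of genus two,
\[
\Lambda(z,w)=\begin{cases}\ell(z-w),&|w|\le1,\\
\ell(1-z/w)+2\re\big(z/w+z^2/(2w^2)\big),&|w|>1.\end{cases}
\]
It differs from $\ell(z-w)$ by a harmonic polynomial in $z$ of degree at most
$2$, and
\begin{equation}\label{eq-kernel}
|\Lambda(z,w)|\le C_R\br w^{-3}\Big(1+\log^+\frac1{|z-w|}\Big),\qquad|z|\le R.
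\end{equation}

\subsection{Compactness}
Let $\calF$ be the set of entire functions $F$ with $(\log|F|)^\circ(0)=0$.
With locally uniform convergence it is a Polish space, and $F_n\to F$ in
$\calF$ implies $\log|F_n|\to\log|F|$ in $L^1_\loc$.

For the $n$th ensemble of a flat sequence, let $F_n$ be the positive multiple
of $P\e^{-p_n}$ which lies in $\calF$, and put
\[
X_n=\sum_j\delta_{z_j},\qquad h_n=\log|F_n|^2-|z|^2,\qquad
I_n(\zeta)=\int\br{z-\zeta}^{-5}\rho_n\dA.
\]
Then $\Delta h_n\dA=\diff X_n-\diff A$. By (B), the functions
$\chi_n=(V_n\e^{b|z|^2})^{\theta/\beta}$ tend to $1$ locally in measure.

Fix $\zeta$, and apply Lemma \ref{lem-interp} with the polynomial $f_n$ of (C)
and with $g(\xi)=\br{\xi-\zeta_n}^{-5}$. Integrate over $z\in\D(\zeta_n,1)$ and
$w\in\D(\omega,1)$, and use \eqref{eq-jensen} for $f_n\e^{-p_n}$ and $F_n$. For
large $n$ and all $\omega\in\C$, the result is
\begin{equation}\label{eq-basic}
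\E\int_{\D(\omega,1)}\e^{\frac\theta2(h_n-h_n^\circ(\zeta_n))}\chi_n\dA
\le C\br{\zeta-\omega}\big(I_n(\zeta)+I_n(\omega)\big).
\end{equation}

We write $B(\zeta)=\D(\zeta,\frac13)$ and $\calZ=\frac13\mathbb Z^2$. The disks
$B(\omega)$, $\omega\in\calZ$, cover $\C$.

\begin{lem}\label{lem-compact}
{\rm(i)} $\limsup_nI_n(\zeta)\le C$ for every $\zeta$.

\noindent{\rm(ii)} For each disk $D$, the variables $X_n(D)$ are uniformly
integrable.

\noindent{\rm(iii)} The laws of the $F_n$ are tight in $\calF$.
\end{lem}

\begin{proof}
Let $A_n=\sum_j\br{z_j}^{-3}$. By (A), $\E A_n\le C$. Fix $\zeta$, put
$H_n=h_n-h_n^\circ(\zeta_n)$, and let $\|\cdot\|_p$ be the norm of
$L^p(\D(\zeta_n,1))$. We have
\begin{equation}\label{eq-hadamard}
H_n=\sum_j\Lambda(\cdot,z_j)+q_n,
\end{equation}
where $q_n$ is a polynomial in $x,y$ of degree at most $2$. By
\eqref{eq-kernel}, the sum has norm at most $C_RA_n$ in $L^2(\D(0,R))$. All
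norms on quadratic polynomials are equivalent, so
\[
\|H_n\|_2\le C\|H_n\|_1+C_\zeta A_n.
\]
Let $Y_n$ be the integral of the positive part $H_n^+$ over
$\D(\zeta_n,1)\cap\{\chi_n\ge\frac12\}$. The rest of this disk has area $o(1)$,
and $H_n$ has mean zero on the disk. By the Cauchy--Schwarz inequality,
$\|H_n\|_1\le2Y_n+o(1)\|H_n\|_2$. Hence, for large $n$,
\begin{equation}\label{eq-osc}
\|H_n\|_1\le4Y_n+o(1)A_n,
\end{equation}
with a deterministic $o(1)$. Jensen's inequality and \eqref{eq-basic} with
$\omega=\zeta_n$ give
\begin{equation}\label{eq-Y}
\E\,\e^{\theta Y_n/2}\le1+CI_n(\zeta).
\end{equation}
Testing $\Delta H_n$ against a bump function, we also get
\begin{equation}\label{eq-count}
X_n(B(\zeta))\le C(1+\|H_n\|_1).
\end{equation}

Put $a(\zeta)=\limsup_n\E X_n(B(\zeta))$. By (A),
$\E X_n(B(\omega))\le M\br\omega^2$ for all $n$ and $\omega$. So Fatou's lemma
for upper limits gives
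\[
\limsup_nI_n(\zeta)\le C\tilde a(\zeta),\qquad
\tilde a(\zeta):=\sum_{\omega\in\calZ}a(\omega)\br{\omega-\zeta}^{-5}.
\]
By \eqref{eq-osc}--\eqref{eq-count}, it follows that
$a(\zeta)\le C+C\log(1+\tilde a(\zeta))$.

For $0<\epsilon\le1$, the number
$a_\epsilon=\sup_\zeta a(\zeta)\br{\epsilon\zeta}^{-2}$ is finite. Since
$\br{\epsilon\omega}\le\br{\epsilon\zeta}\br{\omega-\zeta}$, we have
$\tilde a(\zeta)\le Ca_\epsilon\br{\epsilon\zeta}^2$. Using
$\log(1+xy)\le y\log(1+x)$ for $y\ge1$, we find that
$a_\epsilon\le C+C\log(1+a_\epsilon)$. Thus $a_\epsilon\le C$, and letting
$\epsilon\to0$ we get $a\le C$. This proves (i).

Now \eqref{eq-Y} shows that $Y_n$ has bounded second moments, so
\eqref{eq-osc} and \eqref{eq-count} give (ii).

Finally, take $\zeta=0$. By \eqref{eq-hadamard} and \eqref{eq-osc}, the
coefficients of $q_n$ are bounded in probability, and hence so is the norm of
$H_n$ in each $L^1(\D(0,R))$. The same is true of
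$\log|F_n|^2=H_n-H_n^\circ(0)+|z|^2-\frac12$. The sub-mean value inequality and
Montel's theorem give (iii).
\end{proof}

\subsection{The limiting process}\label{sub-limit}
It suffices to prove Theorem \ref{thm-local} along a subsequence of any given
subsequence. By Skorokhod's theorem, we may therefore assume that $F_n\to F$
almost surely in $\calF$, and that $\chi_n\to1$ a.e. Let $X$ be the counting
measure of the zeros of $F$, and put $h=\log|F|^2-|z|^2$.

\begin{lem}\label{lem-moments}
For all $\zeta,\omega\in\C$, we have $\E X(B(\zeta))^2\le C$ and
\[
\E\int_{B(\zeta)}\int_{B(\omega)}(h(z)-h(w))^2\dA(w)\dA(z)
\le C\log^2(2+|\zeta-\omega|).
\]
\end{lem}

\begin{proof}
By \eqref{eq-basic}, Lemma \ref{lem-compact}(i), and Fatou's lemma,
\begin{equation}\label{eq-exp}
\E\int_{\D(\omega,1)}\e^{\frac\theta2(h-h^\circ(\zeta))}\dA
\le C\br{\zeta-\omega}.
\end{equation}
Take $\omega=\zeta$. By Jensen's inequality, the norm $T$ of
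$h-h^\circ(\zeta)$ in $L^1(\D(\zeta,1))$ satisfies $\E\e^{\theta T/4}\le C$.
Since $h+|z-\zeta|^2$ is subharmonic, both $X(B(\zeta))$ and the norm of
$h-h^\circ(\zeta)$ in $L^2(B(\zeta))$ are at most $C(1+T)$.

For general $\omega$, Jensen's inequality and \eqref{eq-exp}, used also with
$\zeta$ and $\omega$ interchanged, give
$\E\e^{\frac\theta2|h^\circ(\omega)-h^\circ(\zeta)|}\le C\br{\zeta-\omega}$.
Hence $\E(h^\circ(\omega)-h^\circ(\zeta))^2\le C\log^2(2+|\zeta-\omega|)$, and
the lemma follows.
\end{proof}

Call a disk $D=\D(0,L)$ \emph{regular} if $X(\partial D)=0$ almost surely. This
excludes only countably many $L$. Any element of $\calF$ factors as
$G(z)\prod_{j=1}^N(z-z_j)$, where $z_j\in D$ and the entire function $G$ has no
zeros in $D$. To \emph{resample} it in $D$ with the weight $V$, we replace
$(z_j)_j$ by a sample from the $(N,1_D|G|^\beta V)$-ensemble and take the
positive multiple of the result which lies in $\calF$.

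\begin{lem}\label{lem-resample}
If $D$ is regular, the law of $F$ is invariant under resampling in $D$ with the
weight $\e^{-b|z|^2}$.
\end{lem}

\begin{proof}
Conditioning on the points outside $D$, we see that the law of $F_n$ is
invariant under resampling with the weight $V_n$. By Hurwitz's theorem, almost
surely $F_n$ and $F$ have the same $N$ for large $n$, and the factors $G_n$
tend to $G$ locally uniformly. By (B), the resampling densities converge in
$L^1(D^N)$. For each fixed choice of the new points, the resampled functions
converge in $\calF$. So the invariance, tested against bounded continuous
functions on $\calF$, passes to the limit.
\end{proof}

\section{The intensity of the limiting process}
\label{sec-MW}

\subsection{Integration by parts}
By a \emph{field} we mean a smooth, compactly supported, divergence-free vector
field $v:\C\to\C$. For any smooth $f$ we put
\[
q_f(z,w)=\frac{f(z)-f(w)}{z-w},\qquad q_f(z,z)=0.
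\]
Let $D$ be a regular disk containing the supports of the fields considered.
Given $N$ and $G$, the resampling density $\mathfrak p$ on $D^N$ satisfies
\[
\log\mathfrak p=b\sum_{i<j}\ell(z_i-z_j)-b\sum_jU(z_j)+\mathrm{const},
\qquad U=|z|^2-\log|G|^2.
\]
In particular, the zeros of $F$ are almost surely simple. We put
$\calL_v=\sum_jv(z_j)\cdot\nabla_{z_j}$ and
\[
\calS_v:=\calL_v\log\mathfrak p
=\beta\re\Big\{\sum_{i<j}q_v(z_i,z_j)-\sum_j(v\,\partial U)(z_j)\Big\}
=\beta\re\int v\Big(\frac{F''}{2F'}-\bar z\Big)\diff X.
\]
The last expression shows that $\calS_v$ does not depend on $D$.

The flow of $v$ preserves the volume of $D^N$, and hence the integral of
$\Psi\mathfrak p$. Differentiating along the flow, we get
\begin{equation}\label{eq-ibp}
\int_{D^N}(\calL_v\Psi+\Psi\calS_v)\,\mathfrak p\dA^{\otimes N}=0,
\end{equation}
provided that $\Psi$ is smooth off the diagonals and that $\Psi$ and
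$\calL_v\Psi$ are bounded. For a second field $v'$, we have
\begin{equation}\label{eq-J}
J:=\big(v(z)\cdot\nabla_z+v(w)\cdot\nabla_w\big)\,2\re q_{v'}
=2\re\big(q_{(v\cdot\nabla)v'}-q_vq_{v'}\big).
\end{equation}
This is bounded, so \eqref{eq-ibp} applies to $\Psi=\calS_{v'}$. We take $J=0$
on the diagonal.

\subsection{The second variation of the energy}
Fix a smooth radial function $\eta$, supported in $\D$, which equals $1$ on
$\D(0,\frac12)$ and has $0\le\eta\le1$. Put
\[
J_0=\eta(z-w)J,\qquad J_1=J-J_0,\qquad\calK=\Delta_z\Delta_wJ_1.
\]
The kernel $J_1$ is smooth and symmetric. Off the diagonal we have
$\bar\partial_z\bar\partial_wq_f=0$, and therefore
\begin{equation}\label{eq-K}
\calK(z,w)=2\re\,\partial_z\partial_w\,
\frac{\bar\partial v(z)\bar\partial v'(w)+\bar\partial v'(z)\bar\partial v(w)}
{(z-w)^2},\qquad|z-w|>1.
\end{equation}
So if $v$ and $v'$ are supported in $\D(0,r)$, then $J_0$ and $\calK$ are
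supported in $\D(0,r+1)^2$. We take $D\supset\D(0,r+2)$.

\begin{lem}\label{lem-second}
Almost surely,
\[
|\calL_v\calS_{v'}|\le\frac b2\iint|J_0|\,(\diff X+\diff A)^{\otimes2}
+\frac b4\iint|\calK(z,w)|\,(h(z)-h(w))^2\dA^{\otimes2}.
\]
\end{lem}

\begin{proof}
Fix $F$, and a smooth compactly supported $\chi$ which equals $1$ near
$\bar D$. Let $\nu$ be the finite signed measure $\Delta(\chi h)\dA$. Let $X_D$
be the restriction of $X$ to $D$, and put $\tau=X_D-\nu$. On $D$ we have
$\diff\tau=\diff A$ and $\ell*\tau=\ell*X_D-h=U$.

Let $\Theta$ be an area-preserving diffeomorphism which is the identity off a
compact subset of $D$. It preserves $\tau$. Define the bounded kernel
\[
\ell_\Theta(z,w)=\ell(\Theta z-\Theta w)-\ell(z-w),\qquad\ell_\Theta(z,z)=0.
\]
By the invariance of $\tau$, we have
$U(\Theta z)-U(z)=\int\ell_\Theta(z,w)\diff\tau(w)$ for $z\in D$. Moreover,
$\iint\ell_\Theta\,\diff\tau\diff\tau=0$. Indeed, $\ell_\Theta$ vanishes on
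$(\C\setminus D)^2$, while the complement of this set is invariant and
$\ell(z-w)$ is $|\tau|^{\otimes2}$-integrable on it. Consequently,
\[
\log\frac{\mathfrak p(\Theta z_1,\dots,\Theta z_N)}{\mathfrak p(z_1,\dots,z_N)}
=\frac b2\iint\ell_\Theta\,\diff X_D\diff X_D
-b\iint\ell_\Theta\,\diff X_D\diff\tau
=\frac b2\iint\ell_\Theta\,\diff\nu\diff\nu.
\]
Let $\Theta$ be the flow of $v$ for time $t$, followed by the flow of $v'$ for
time $t'$. The derivatives of $\ell_\Theta$ in $t,t'$ are bounded for small
times, so we may differentiate at $t=t'=0$ and get
\[
\calL_v\calS_{v'}=\frac b2\iint J\,\diff\nu\diff\nu.
\]
The contribution of $J_0$ is bounded by the first term in the lemma. For $J_1$
we have
\[
\iint J_1\,\diff\nu\diff\nu=\iint\calK\,h(z)h(w)\dA^{\otimes2}
=-\frac12\iint\calK\,(h(z)-h(w))^2\dA^{\otimes2}.
\]
The last step uses the symmetry of $\calK$ and the identity
$\int\calK(z,w)\dA(w)=0$. This identity follows from Green's formula, because
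$\nabla_w\Delta_zJ_1=O(|w|^{-2})$ as $w\to\infty$.
\end{proof}

\subsection{Localized translations}
Let $\mathbf e$ be one of the two coordinate vectors. Choose a field $v_1$,
supported in $\D(0,2)$, which equals $\mathbf e$ on $\D$; the rotated gradient
of a cut-off linear function will do. For $R\ge1$, put $v_R(z)=v_1(z/R)$ and
$\calS_R=\calS_{v_R}$.

\begin{lem}\label{lem-orth}
We have $\E\calS_R^2\le C$, and $|\E\,\calS_R\calS_{R'}|\le C/R'$ for
$R'\ge4R$.
\end{lem}

\begin{proof}
First take $v=v'=v_R$. For $0<|z-w|\le6R$ and $0\le i\le4$, Leibniz's rule
gives
\[
|\nabla^iq_v|\le CR^{-1}|z-w|^{-i},\qquad
|\nabla^iq_{(v\cdot\nabla)v}|\le CR^{-2}|z-w|^{-i}.
\]
Hence $|J_0|\le CR^{-2}1_{\{|z-w|\le1\}}$ and $|\calK|\le CR^{-2}\br{z-w}^{-4}$.
Both kernels are supported in $\D(0,2R+1)^2$. By \eqref{eq-ibp} and Lemmas
\ref{lem-resample}, \ref{lem-second}, and \ref{lem-moments},
\[
\E\calS_R^2\le\E|\calL_v\calS_v|\le
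CR^{-2}\cdot R^2\sum_{\omega\in\calZ}\frac{\log^2(2+|\omega|)}{\br\omega^4}\le C.
\]

Next take $v=v_R$ and $v'=v_{R'}$. Since $v'$ is constant on $\D(0,2R+1)$, we
have $(v\cdot\nabla)v'=0$, and $q_vq_{v'}=0$ for $|z-w|\le1$. Thus $J_0=0$. By
\eqref{eq-K}, $\calK$ vanishes unless one variable lies in $\D(0,2R)$ and the
other has modulus between $R'$ and $2R'$. There we have
$|\calK|\le CR^{-2}R'^{-4}$. The same lemmas now give
\[
|\E\,\calS_R\calS_{R'}|\le\E|\calL_v\calS_{v'}|\le CR'^{-2}\log^2R'\le C/R'.
\qedhere
\]
\end{proof}

\begin{prop}\label{prop-one}
The measure $\E X$ equals $\diff A$.
\end{prop}

\begin{proof}
Let $\varphi$ be smooth and supported in $\D(0,R)$, and put
$\Psi=\int\varphi\,\diff X$. Then $\E\Psi^2<\infty$. For $R'\ge R$, the field
$v_{R'}$ equals $\mathbf e$ on $\supp\varphi$, so \eqref{eq-ibp} gives
\[
\E\int\mathbf e\cdot\nabla\varphi\,\diff X=-\E\,\Psi\calS_{R'}.
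\]
We average this over $R'=4^iR$, $i=1,\dots,l$. By Lemma \ref{lem-orth},
\[
\E\Big(\frac1l\sum_{i=1}^l\calS_{4^iR}\Big)^2\le\frac Cl.
\]
Letting $l\to\infty$, we see that $\E X$ has vanishing gradient in the sense of
distributions. So $\E X=c\dA$ for a constant $c$.

Now let $\varphi_r=\varphi(\cdot/r)$, and let $\bar h$ be the mean of $h$ over
$B(0)$. By Lemma \ref{lem-moments},
\[
(c-1)r^2\int\varphi\dA=\E\int(h-\bar h)\Delta\varphi_r\dA=O(\log r),
\qquad r\to\infty.
\]
Hence $c=1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-local}}\label{sub-localproof}
Let $D$ be a regular disk. Let $\rho_n^*$ and $\rho^*$ be the random
intensities of the ensembles used to resample $F_n$ and $F$ in $D$. On $D$ we
have $\E\rho_n^*=\rho_n$ a.e., and $\E\rho^*=1$ a.e.\ by Proposition
\ref{prop-one}. The proof of Lemma \ref{lem-resample} shows that
$\|\rho_n^*-\rho^*\|_{L^1(D)}\to0$ almost surely. This norm is at most
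$X_n(D)+X(D)$, so it is uniformly integrable by Lemma \ref{lem-compact}(ii).
Hence $\rho_n\to1$ in $L^1(D)$.

Suppose now that (B) holds locally uniformly. By the definition of the
intensity, $\rho_n/V_n$ is an integral, with respect to a positive measure, of
functions $|f|^\beta$ with $f$ entire. Cauchy's estimate and the sub-mean value
inequality give
\[
\big||f(z)|^\beta-|f(w)|^\beta\big|\le
C_R|z-w|^\theta\int_{\D(0,R+2)}|f|^\beta\dA,\qquad z,w\in\D(0,R).
\]
So on each disk the functions $\rho_n/V_n$ are equicontinuous for large $n$
(cf.\ \cite{AT}), and their convergence in $L^1_\loc$ is locally uniform. \qed

\section{An obstacle problem. Peak polynomials}
\label{sec-peak}

\subsection{Good minorants}
We call $u$ \emph{admissible} if $u=c+\ell*\sigma$ for a compactly supported
probability measure $\sigma$, if $u$ is bounded below, and if $u\le Q$ a.e. By
Lemma \ref{lem-envelope}, $\widehat Q$ is an example. In this section $u$ is
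any admissible function, $\sigma$ is its Riesz measure, and $s$ is the density
of the absolutely continuous part of $\sigma$.

To pass from $L^2$ estimates to $L^\beta$ estimates for polynomials, we must
lower $u$ where $\sigma$ is concentrated.

\begin{defn}
A finite-valued function $\psi$ is a \emph{good minorant} of $u$ if
$\psi\in\Sub_t$ for some $t<1$ and, for some constant $K\ge0$,
\begin{equation}\label{eq-good}
\psi+b\,u^{[r]}\le(1+b)u+Kr^2,\qquad0<r\le1.
\end{equation}
\end{defn}

Letting $r\to0$, we see that $\psi\le u$. So \eqref{eq-good} remains true with
$\psi^{[r]}$ in place of $u^{[r]}$.

\begin{lem}\label{lem-minorant}
There are good minorants $\psi_\lambda=c_\lambda+\ell*(g_\lambda\sigma)$,
$\lambda=2,3,\dots$, with $0\le g_\lambda\le1+b$, such that:

\noindent{\rm(i)} $\psi_\lambda\to u$ pointwise on $\C$;

\noindent{\rm(ii)} for a.e.\ $z$ with $s(z)>0$, there is a $\lambda$ with
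$\psi_\lambda(z)=u(z)$ and $g_\lambda(z)>0$.
\end{lem}

\begin{proof}
With $u^{[0]}=u$, put
\[
u_\lambda=\max_{0\le r\le1}\big(u^{[r]}-\lambda r^2\big),\qquad
O_\lambda=(1+b)u-bu_\lambda,\qquad t=1-1/\lambda.
\]
The function $u^{[r]}(z)$ is upper semi-continuous in $(z,r)$, is continuous
for $r>0$, and decreases to $u(z)$ as $r\downarrow0$. Hence $u_\lambda$ is
continuous and subharmonic, and $u_\lambda\downarrow u$. Also $u_\lambda=u$
near infinity, so the Riesz measure of $u_\lambda$ is a compactly supported
probability measure. If $\sigma(\D(z,r))\le\lambda r^2$ for all $r$, then
$u_\lambda(z)=u(z)$ by Jensen's formula. Thus for a.e.\ $z$ we have
$O_\lambda(z)=u(z)$ for all large $\lambda$.

We now solve a constrained energy problem (cf.\ \cite{DS}): minimize
$\int(2O_\lambda-\ell*\mu)\diff\mu$ over the measures $\mu=g\sigma$ of mass $t$
with $0\le g\le1+b$. Since $u$ is bounded below,
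$\int|\ell(z-w)|\diff\sigma(w)$ is locally bounded. So the functional is
weak-star continuous on this compact set of $g\in L^\infty(\sigma)$, and a
minimizer $\mu_\lambda=g_\lambda\sigma$ exists. Put
$\nu_\lambda=(1+b)\sigma-\mu_\lambda$. The first variation yields a constant
$c_\lambda$ such that $\psi_\lambda=c_\lambda+\ell*\mu_\lambda$ satisfies
\[
\psi_\lambda\ge O_\lambda\quad\mu_\lambda\text{-a.e.},\qquad
\psi_\lambda\le O_\lambda\quad\nu_\lambda\text{-a.e.}
\]
The second inequality says that $\nu_\lambda$-a.e.,
\[
bu_\lambda\le(1+b)u-\psi_\lambda=\ell*\nu_\lambda+\mathrm{const}.
\]
Recall the principle of domination \cite[Theorem II.3.2]{ST}: if $\nu,\nu'$ are
positive measures of compact support, $\nu$ has finite energy, and
$\|\nu'\|\le\|\nu\|$, then an inequality $\ell*\nu'\le\ell*\nu+\mathrm{const}$
which holds $\nu$-a.e.\ holds everywhere. As $\|\nu_\lambda\|=1+b-t>b$, we
conclude that $\psi_\lambda\le O_\lambda$ on $\C$, with equality
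$\mu_\lambda$-a.e. In particular, \eqref{eq-good} holds with $K=b\lambda$.

The measure $\delta=t\sigma-\mu_\lambda$ has mass zero, and
$\int(O_\lambda-\psi_\lambda)\diff\delta\ge0$. Since
$tu-\psi_\lambda=\ell*\delta+\mathrm{const}$, its energy satisfies
\[
-\int\ell*\delta\,\diff\delta\le\int(O_\lambda-tu)\diff\delta
\le(1+b)\int|O_\lambda-tu|\diff\sigma\to0.
\]
So $\delta\to0$ as a distribution, and $g_\lambda\to1$ weak-star in
$L^\infty(\sigma)$. It follows that $\ell*\mu_\lambda\to\ell*\sigma$ pointwise,
and boundedly on $\supp\sigma$. Therefore
$tc_\lambda=\int(O_\lambda-\ell*\mu_\lambda)\diff\mu_\lambda\to c$, which
proves (i).

The weak-star convergence also shows that $\sigma$-a.e.\ point has
$g_\lambda>0$ for infinitely many $\lambda$. For $\sigma$-a.e.\ $z$, the
inequality $g_\lambda(z)>0$ implies $\psi_\lambda(z)=O_\lambda(z)$. Together
with the first paragraph, this gives (ii).
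\end{proof}

\subsection{Polynomials with $L^\beta$ bounds}
We use the theorem of Ohsawa and Takegoshi \cite{OT} in the following case.
There is an absolute constant $C$ such that, if $\phi$ is subharmonic on $\C$
and $\phi(\zeta)>-\infty$, then some entire function $f$ satisfies
\begin{equation}\label{eq-OT}
|f(\zeta)|^2=\e^{\phi(\zeta)},\qquad
\int|f|^2\e^{-\phi}\br{z-\zeta}^{-4}\dA\le C.
\end{equation}

\begin{lem}\label{lem-poly}
Let $\phi\in\Sub_T$ with $\phi(\zeta)>-\infty$, and suppose that
$\phi+b\phi^\circ\le(1+b)\Phi+K$ for a Borel function $\Phi$ and a constant
$K\ge0$. Then there is a polynomial $f$ of degree at most $T+2$ with
\[
|f(\zeta)|^2=\e^{\phi(\zeta)},\qquad
\int|f|^\beta\e^{-b\Phi}\br{z-\zeta}^{-4-4b}\dA\le C_\beta\,\e^K.
\]
\end{lem}

\begin{proof}
Take $f$ as in \eqref{eq-OT}. By subharmonicity and Jensen's inequality,
\[
|f(z)|^2\e^{-\phi^\circ(z)}\le\int_{\D(z,1)}|f|^2\e^{-\phi}\dA
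\le C\br{z-\zeta}^4.
\]
This bounds the degree. With $x=|f|^2\e^{-\Phi}$, it also gives
\[
x^b\le1+x^{1+b}\le1+C_\beta\,\e^K|f|^2\e^{-\phi}\br{z-\zeta}^{4b},
\]
and it remains to integrate.
\end{proof}

\subsection{Rescaling}
Fix $j\ge0$. For $\mathbf a=(a_1,\dots,a_j)$, let $\rho_n^{\mathbf a}$ be the
intensity of the ensemble with $n-j$ points and the weight
\[
W^{\mathbf a}(z)=\e^{-bmQ(z)}\prod_i|z-a_i|^\beta.
\]
This is the gas conditioned on the positions of $j$ electrons. With
$\pi_n^{(0)}=1$, we have
\begin{equation}\label{eq-chain}
\pi_n^{(j+1)}(\mathbf a,z)=\pi_n^{(j)}(\mathbf a)\,
\frac{\rho_n^{\mathbf a}(z)}{n-j}.
\end{equation}

Given $s_0>0$ and points $\xi_n$, we put
\[
T_n(z)=\xi_n+\frac z{\sqrt{ms_0}},\qquad
\Phi_n=m\,u\circ T_n,\qquad\phi_n=m\,\psi\circ T_n,
\]
where $\psi$ is a good minorant of $u$. By \eqref{eq-good}, for large $n$,
\begin{equation}\label{eq-rescaled}
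\phi_n+b\phi_n^\circ\le(1+b)\Phi_n+K/s_0.
\end{equation}
Let $\sigma_n$ and $\mu_n$ be the Riesz measures of $\Phi_n$ and $\phi_n$.

\begin{prop}\label{prop-flat}
Let $n$ run through an infinite set of integers, and allow $\mathbf a$ to
depend on $n$, with $\sqrt n\,|a_i-\xi_n|\to\infty$ for each $i$. Suppose that:

\noindent{\rm(1)} for some $M_0$ and all $r\ge n^{-1/2}$, we have
$\int_{\D(\xi_n,r)}\rho_n^{\mathbf a}\dA\le M_0nr^2$ and
$\sigma(\D(\xi_n,r))\le M_0r^2$;

\noindent{\rm(2)} for some $\gamma>0$, we have $\sigma_n\to\diff A$ and
$\mu_n\to\gamma\dA$ in total variation on every disk;

\noindent{\rm(3)} the indicator of $E_n=T_n^{-1}\{Q=u=\psi\}$ tends to $1$ in
$L^1_\loc$.

\noindent Then $n^{-1}\rho_n^{\mathbf a}\circ T_n\to s_0$ in $L^1_\loc$. The
convergence is locally uniform if $\xi_n$ tends to a point near which $Q=u$ and
$\sigma$ has a continuous density.
\end{prop}

\begin{proof}
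The rescaled ensemble has intensity $(ms_0)^{-1}\rho_n^{\mathbf a}\circ T_n$
and weight
\[
W_n=\e^{-bmQ\circ T_n}\prod_i|1-z/a_i'|^\beta,\qquad a_i'=T_n^{-1}(a_i)\to\infty.
\]
By Theorem \ref{thm-local}, it is enough to check flatness. Condition (A)
follows from (1).

The function $\int\Lambda(z,w)\dA(w)$ is radial with Laplacian $1$, so it
equals $|z|^2$ plus a constant. Hence
\[
\Phi_n=|z|^2+2\re p_n+\epsilon_n,\qquad
\epsilon_n(z)=\int\Lambda(z,w)\,(\diff\sigma_n-\diff A)(w),
\]
where $p_n$ is a polynomial of degree at most $2$. By (1) and (2), the measure
$\br w^{-3}|\diff\sigma_n-\diff A|$ has mass $\delta_n\to0$. By
\eqref{eq-kernel} and Jensen's inequality,
\[
\int_{\D(0,R)}\e^{b|\epsilon_n|}\dA\le\sup_w\int_{\D(0,R)}
\exp\Big\{bC_R\delta_n\Big(1+\log^+\frac1{|z-w|}\Big)\Big\}\dA(z)\to R^2.
\]
So $\e^{b|\epsilon_n|}\to1$ in $L^1_\loc$. Now
\[
V_n=\e^{-b|z|^2}\,\e^{-b\epsilon_n}\,\e^{-bm(Q-u)\circ T_n}
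\prod_i|1-z/a_i'|^\beta,
\]
where the third factor is at most $1$ a.e.\ and equals $1$ on $E_n$. This gives
(B). Under the additional hypothesis, the density of $\sigma_n$ tends to $1$
locally uniformly. Then so does $\e^{-b\epsilon_n}$, and (B) holds locally
uniformly.

We turn to (C). Given $\zeta$, we can choose $\zeta_n\to\zeta$ with
$\zeta_n\in E_n$ and $|\epsilon_n(\zeta_n)|\le1$ for large $n$. Fix $R$,
independent of $\zeta$, with
\[
\beta\min\{1,\gamma\}R^2>4+4b+(5+j)\beta.
\]
Let $\tau_n$ be the restriction of the measure $\min\{\mu_n,\diff A\}$ to
$\D(\zeta_n,R)$, and put $\kappa_n=\ell*\tau_n$. Then
$\|\tau_n\|\to\min\{1,\gamma\}R^2$, and
\[
\big|\kappa_n(z)-2\|\tau_n\|\log\br{z-\zeta_n}\big|\le C_R.
\]
The function $\phi_n-\kappa_n$ lies in $\Sub_{tm}$, where $t<1$. As
$\kappa_n^\circ\ge\kappa_n$, the inequality \eqref{eq-rescaled} persists for
the pair $\phi_n-\kappa_n$, $\Phi_n-\kappa_n$. For large $n$, Lemma
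\ref{lem-poly} at the point $\zeta_n$ gives a polynomial $f_n$ of degree at
most $tm+2<n-j$, with
\[
|f_n(\zeta_n)\e^{-p_n(\zeta_n)}|^2\ge\e^{|\zeta_n|^2-1-C_R},\qquad
\int|f_n|^\beta\e^{-b\Phi_n}\br{z-\zeta_n}^{(5+j)\beta}\dA\le C',
\]
where $C'$ is independent of $\zeta$ and $n$. For large $n$ we also have
$W_n\le2^{j\beta}\e^{-b\Phi_n}\br{z-\zeta_n}^{j\beta}$ a.e. So a fixed multiple
of $f_n$ satisfies (C).
\end{proof}

\section{Proofs of the marginal density theorems}
\label{sec-proofs}

\subsection{A lower bound for the densities}

\begin{prop}\label{prop-lower}
Let $u$ be admissible, with $\sigma$ and $s$ as in Section \ref{sec-peak}, and
put $s_u=s\,1_{\{Q=u\}}$. Then, for every $k$,
\[
\int_{\C^k}\big(s_u^{\otimes k}-\pi_n^{(k)}\big)^+\dA^{\otimes k}\to0.
\]
\end{prop}

\begin{proof}
Fix $\mathbf a\in\C^j$, and consider the probability densities
$r_n=\rho_n^{\mathbf a}/(n-j)$. We claim that
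\begin{equation}\label{eq-one}
\int(s_u-r_n)^+\dA\to0.
\end{equation}
Fix $M_0,M_1>0$, and put $d_n=(\min\{s_u,M_1\}-r_n)^+$. Let $\mathcal B_n$ be
the set of $\xi$ with $\sup_{r>0}r_n^{[r]}(\xi)>M_0$. By the Hardy--Littlewood
maximal theorem, its area is at most $C/M_0$.

By Lemma \ref{lem-minorant}(ii) and Lebesgue's differentiation theorem, for
a.e.\ $\xi$ with $s_u(\xi)>0$ there is a good minorant $\psi$ with the
following properties. First, $\xi$ is a density point of $\{Q=u=\psi\}$.
Secondly, if $\mu$ is the Riesz measure of $\psi$, then for some $\gamma>0$
both $|\diff\sigma-s(\xi)\diff A|$ and $|\diff\mu-\gamma s(\xi)\diff A|$ give
mass $o(r^2)$ to $\D(\xi,r)$ as $r\to0$. We may also assume that $\xi$ is a
Lebesgue point of $s_u$ and differs from the $a_i$.

Proposition \ref{prop-flat} then applies, with $\xi_n=\xi$ and $s_0=s(\xi)$,
along those $n$ for which $\xi\notin\mathcal B_n$. It shows that
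\[
1_{\C\setminus\mathcal B_n}(\xi)\,d_n^{[1/\sqrt n]}(\xi)\to0.
\]
The same holds at Lebesgue points where $s_u$ vanishes, since $d_n\le s_u$.
These functions of $\xi$ are bounded by $M_1$ and supported in a fixed disk, so
\[
\limsup_n\int d_n\dA=\limsup_n\int d_n^{[1/\sqrt n]}\dA\le CM_1/M_0.
\]
Letting $M_0\to\infty$ and then $M_1\to\infty$, we obtain \eqref{eq-one}.

For non-negative numbers, $(xy-x'y')^+\le(x-x')^+y+x(y-y')^+$. The proposition
now follows by induction on $k$, from \eqref{eq-chain}, \eqref{eq-one}, and
dominated convergence in $\mathbf a$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-lsc}}
By Frostman's theorem \cite[Theorem I.1.3]{ST}, $S$ is compact, and for a
suitable constant $c$ the function $u=c+\ell*\hat\sigma_Q$ satisfies $u\le Q$
quasi-everywhere and $u\ge Q$ on $S$. By the maximum principle for potentials,
$u\ge\inf Q$ on $\C$. So $u$ is admissible, with $\sigma=\hat\sigma_Q$, and
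$s_u=s$ a.e. The absolutely continuous part of $\sigma^{\otimes k}$ has density
$s^{\otimes k}$, whence
\begin{equation}\label{eq-tv}
\dtv(\Pi_n^{(k)},\sigma^{\otimes k})
=1-\int\min\{\pi_n^{(k)},s^{\otimes k}\}\dA^{\otimes k}.
\end{equation}
By Proposition \ref{prop-lower}, the integral tends to $\alpha^k$. \qed

\subsection{The proof of Theorem \ref{thm-main}}
From now on, $u=\widehat Q$.

(i) Fix $\lambda$ and $\zeta\in\C$. Apply Lemma \ref{lem-poly} at the origin to
\eqref{eq-rescaled}, with $\psi=\psi_\lambda$, $\xi_n=\zeta$, and $s_0=1$, and
return to the original variable. By \eqref{eq-growth}, for large $n$ we have
\[
\e^{-bm(Q-u)}\br{\sqrt m(z-\zeta)}^{4+4b}=O(m^{2+2b})
\]
uniformly for a.e.\ $z$. So we obtain polynomials $f_n$ of degree less than $n$
with
\[
|f_n(\zeta)|^2=\e^{m\psi_\lambda(\zeta)},\qquad
\int|f_n|^\beta\e^{-bmQ}\dA\le n^{O(1)}.
\]
Realize all the ensembles on one probability space. Let $P_n$ be the multiple
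of $\prod_j(z-z_j)$ with $\sup_\D|P_n|=1$, and put $v_n=m^{-1}\log|P_n|^2$. By
Lemma \ref{lem-interp} with $g=1$, Markov's inequality, and the Borel--Cantelli
lemma, almost surely
\begin{equation}\label{eq-macro}
\int_{\D(0,R)}|f_n/P_n|^\theta\dA\,
\int_{\D(0,R)}\e^{\frac{\theta m}2(v_n-Q)}\dA\le n^{O(1)}.
\end{equation}
For each $\lambda$, choose a countable set of points $\zeta$ for which the
points $(\zeta,\psi_\lambda(\zeta))$ are dense in the graph of $\psi_\lambda$.
Almost surely, \eqref{eq-macro} holds for all these pairs $(\lambda,\zeta)$ and
all integers $R$. Fix such an outcome.

The sequence $v_n$ is precompact in $L^1_\loc$. Let $v\in\Sub_1$ be a limit
point, and let $c_v$ be the essential supremum of $v-Q$, which is finite. By
the definition of $\widehat Q$, we have $v-c_v\le\widehat Q$. Take logarithms
in \eqref{eq-macro}, use \eqref{eq-jensen}, divide by $\theta m/2$, and pass to
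the limit along the subsequence. For $0<r\le1$ and large $R$, we get
\[
\psi_\lambda(\zeta)-v^{[r]}(\zeta)
+\operatorname*{ess\,sup}_{\D(0,R)}(v-Q)\le0.
\]
Letting $R\to\infty$ and $r\to0$, we find that $\psi_\lambda\le v-c_v$ at the
chosen points $\zeta$. Since $v$ is upper semi-continuous, this holds
everywhere. By Lemma \ref{lem-minorant}(i), $v-c_v=\widehat Q$.

Taking Laplacians, we see that almost surely $n^{-1}\sum_j\delta_{z_j}\to\sigma$
vaguely, and hence weakly. By symmetry, $\Pi_n^{(k)}$ differs from the
expectation of $(n^{-1}\sum_j\delta_{z_j})^{\otimes k}$ by $O(1/n)$ in total
variation. This proves (i).

(ii) Write $\pi_n^{(1)}=\e^{bm(w_n-Q)}$, where $\e^{bmw_n}$ is an integral of
the functions $\prod_{j\ge2}|z-z_j|^\beta$. Then $w_n\in\Sub_{n/m}$. As
$\pi_n^{(1)}$ has integral $1$, the set $\{w_n>Q+\epsilon\}$ has
$\diff A$-measure at most $\e^{-bm\epsilon}$. By compactness, the $w_n$ are
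locally uniformly bounded above. Every limit point in $L^1_\loc$ lies in
$\Sub_1$ and is at most $Q$ a.e., so it is at most $\widehat Q$. By the
sub-mean value inequality, $\limsup_nw_n\le\widehat Q$ everywhere. Hence
$\pi_n^{(1)}\to0$ at each point of $\{Q>\widehat Q\}$.

Let $E$ be a compact subset of $\{Q=\widehat Q\}$ which is null for the
singular part of $\sigma$. Let $E'$ be a bounded subset of $\{Q>\widehat Q\}$
on which $\pi_n^{(1)}\to0$ uniformly. By (i),
\[
\limsup_n\Pi_n^{(k)}\big((E\cup E')^k\big)\le\sigma(E)^k
=\int_{(E\cup E')^k}s_*^{\otimes k}\dA^{\otimes k}.
\]
Together with Proposition \ref{prop-lower}, this shows that
$\pi_n^{(k)}\to s_*^{\otimes k}$ in $L^1((E\cup E')^k)$. By inner regularity
and Egorov's theorem, $E\cup E'$ can be made to cover any given disk up to an
arbitrarily small area. Finally, by (i), the mass of $\Pi_n^{(k)}$ outside a
large polydisk tends to $0$. This proves (ii).

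(iii) This follows from \eqref{eq-tv}, (ii), and dominated convergence. \qed

\subsection{The proof of Theorem \ref{thm-bulk}}
Let $E\subset\Omega$ be a compact set containing the points, and choose an open
set $\Omega'$ with $E\subset\Omega'\Subset\Omega$. Passing to a subsequence, we
may assume that each $z_i$ converges. By \eqref{eq-chain}, it suffices to apply
Proposition \ref{prop-flat} for $0\le j<k$, with $\mathbf a=(z_1,\dots,z_j)$,
$\xi_n=z_{j+1}$, and $s_0=\lim s(\xi_n)$. Its hypotheses hold once we have a
good minorant which equals $u$ near $E$, and the bound on $\rho_n^{\mathbf a}$
in (1).

We begin with the minorant. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$
near $E$, and $\chi=1$ near $\partial\Omega'$. For small $\epsilon>0$, the
function $u-\epsilon\chi$ is subharmonic in $\Omega'$. The Riesz measures of
the $\psi_\lambda$ are at most $(1+b)\sigma$, so the $\psi_\lambda$ are
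equicontinuous on $\overline{\Omega'}$. By Lemma \ref{lem-minorant}(i), some
$\psi_\lambda$ exceeds $u-\epsilon$ there. Put
$\psi=\max\{\psi_\lambda,u-\epsilon\chi\}$ in $\Omega'$, and
$\psi=\psi_\lambda$ elsewhere. Then $\psi$ is subharmonic, $\psi\le u$, and
$\psi=u$ near $E$. Since $u^{[r]}\le u+Cr^2$ on $\Omega'$, it is a good
minorant.

For the intensity bound, we use a variant of Thoma's averaging argument
\cite{T1}. Put $W=W^{\mathbf a}$ and $r=n^{-1/2}$. Let $y_i$ be the points of
the conditioned ensemble, with Lagrange polynomials $L_i$. Let $N$ be the
number of these points in $\D(\zeta,r)$, and put $a_n(\zeta)=\E N$. Suppose
$\D(\zeta,6r)\subset\Omega'$. For $y_i\in\D(\zeta,r)$ and a suitable $C$, the
function
\[
w\mapsto\log\frac{|L_i(w)|^\beta W(w)}{W(y_i)}+Cn|w-y_i|^2
\]
is subharmonic in $\Omega'$, vanishes at $y_i$, and has Riesz mass at least
$b(N-1)$ in $\D(y_i,2r)$. By Jensen's formula, its mean over the annulus
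$4r<|w-y_i|<5r$ is at least $\beta(N-1)\log2$. Hence
\[
\frac1{W(y_i)}\int_{\D(\zeta,6r)}|L_i|^\beta W\dA\ge C^{-1}r^2\,2^{\beta N}.
\]
Sum over these $i$, and use \eqref{eq-exchange} with
$\varphi=1_{\D(\zeta,r)}/W$. By the convexity of $x2^{\beta x}$,
\[
a_n(\zeta)\,2^{\beta a_n(\zeta)}\le C\int_{\D(\zeta,6r)}\rho_n^{\mathbf a}\dA
\le C_1\sup_{|\omega-\zeta|\le6r}a_n(\omega).
\]
So if $a_n(\zeta)\ge1$ and $2^{\beta a_n(\zeta)}>2C_1$, then $a_n$ is at least
twice as large at some point within distance $6r$. Starting from a compact
neighborhood of $E$ in $\Omega'$, we could repeat this step $O(\log n)$ times
inside $\Omega'$ and reach a value greater than $n$, which is impossible. Thus
$a_n$ is bounded on that neighborhood, uniformly for large $n$. This gives (1)
for small radii by covering, and for the remaining radii (1) is trivial. \qed

\end{document}
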